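\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\SzQ{\mathrm{Q}}
\def\DQ{\mathsf{Q}}
\def\im{\mathrm{i}}
\def\d{\mathrm{d}}
\def\id{\,\mathrm{d}}
\def\e{\mathrm{e}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\allowdisplaybreaks

\keywords{asymptotic expansions, factorial series, error bounds, Jacobi functions, Bessel functions}
\subjclass[2020]{41A60, 33C05, 33C45, 34E20}

\begin{document}

\title[Convergent uniform expansions for Jacobi functions]{Convergent and uniform large-degree expansions for\\ the Jacobi and related functions}
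\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nemes obtained large-degree factorial and inverse factorial expansions, with closed-form coefficients, for the Jacobi functions $P_\nu^{(\alpha,\beta)}(z)$ and $Q_\nu^{(\alpha,\beta)}(z)$. He assumed that $z$ stays away from $\pm1$ and that $\alpha$ and $\beta$ are bounded. We remove both restrictions while keeping the coefficients in closed form. Our main expansions are of Bessel type. For all complex $\alpha$, $\beta$ and $\nu$ with $\Re(2\nu+\alpha+\beta+1)>0$, they converge uniformly in a region containing the half-plane $\Re(z)\ge0$, and by reflection they cover the whole $z$-plane. They are also uniformly asymptotic when $\alpha,\beta=o(|\nu|^{1/2})$, and they have a simple explicit error bound. We further give a sharp condition for the validity of the original elementary expansions, and bound their remainders for arbitrary complex parameters in the full sectors of validity.
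\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the behaviour for large degree $\nu$ of the standard solutions of Jacobi's equation
\begin{equation}\label{JacobiEq}
(1-z^2)w''+(\beta-\alpha-(\alpha+\beta+2)z)w'+\nu(\nu+\alpha+\beta+1)w=0.
\end{equation}
Nemes \cite[Theorems 1.1--1.4]{Nemes} showed that they have factorial and inverse factorial expansions whose coefficients are simple finite sums. His theorems exclude fixed neighbourhoods of the transition points $z=\pm1$ and require $\alpha$ and $\beta$ to be bounded. His error bounds require, in addition, that $|\Re(\alpha)|<\frac12$ or $|\Re(\beta)|<\frac12$. We show that closed-form coefficients and explicit error bounds can be had without any of these restrictions, and that the resulting uniform factorial expansions converge.

We first fix the functions. Throughout, $F$ is the hypergeometric function, $\mathbf F(a,b;c;z)=F(a,b;c;z)/\Gamma(c)$, neither $\nu+\alpha$ nor $\nu+\beta$ is a negative integer, and
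\[
\lambda=2\nu+\alpha+\beta+1 .
\]
As in \cite{Nemes}, the Jacobi functions are
\begin{align}
P_\nu^{(\alpha,\beta)}(z)&=\frac{\Gamma(\nu+\alpha+1)}{\Gamma(\nu+1)}\mathbf F\Big(-\nu,\nu+\alpha+\beta+1;\alpha+1;\frac{1-z}2\Big),\label{Pdef}\\
Q_\nu^{(\alpha,\beta)}(z)&=\frac{2^{\nu+\alpha+\beta}\Gamma(\nu+\alpha+1)\Gamma(\nu+\beta+1)}{(z-1)^{\nu+\alpha+1}(z+1)^\beta}\mathbf F\Big(\nu+1,\nu+\alpha+1;\lambda+1;\frac2{1-z}\Big),\label{Qdef}
\end{align}
with cuts along $(-\infty,-1]$ and $(-\infty,1]$, respectively. For $-1<x<1$, let $Q_\pm=Q_\nu^{(\alpha,\beta)}(x\pm\im0)$. Then \cite[Eq.~(2.3)]{Durand}
\begin{equation}\label{PQrel}
P_\nu^{(\alpha,\beta)}(x)=\tfrac{\im}{\pi}\big(\e^{\pi\im\alpha}Q_+-\e^{-\pi\im\alpha}Q_-\big),
\end{equation}
and the associated functions of Szeg\H{o} and Durand are
\begin{equation}\label{assoc}
\SzQ_\nu^{(\alpha,\beta)}(x)=\tfrac12(Q_++Q_-),\qquad \DQ_\nu^{(\alpha,\beta)}(x)=\tfrac12\big(\e^{\pi\im\alpha}Q_++\e^{-\pi\im\alpha}Q_-\big).
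\end{equation}

We next describe the earlier work closest to ours. Factorial expansions of $P_\nu^{(\alpha,\beta)}$ in elementary functions go back to Hahn \cite{Hahn}, who bounded the remainder for $-\frac12<\alpha,\beta<\frac12$. The Legendre case is treated in \cite{NOD} and the general case in \cite{Nemes}. Huang, Lin, Wang and Wong \cite{HLWW} have since given computable error bounds for the expansions of the Jacobi polynomials in inverse powers of the degree, for real $z\neq\pm1$ and with the parameters reduced to $-1<\beta\le\alpha\le0$. Area \cite{Area} studied the algebraic structure of Nemes's series, viewing it as an Appell $F_3$ series on the curve $x+y=2xy$. That curve also appears in Lemma \ref{lemrec} below.

Expansions valid at $z=1$ involve Bessel functions; see \cite{Elliott,FW,WZ} and the general theory in \cite[Ch.~12]{Olver}. Their coefficients are found recursively. Dunster \cite{Dunster99} allows large parameters as well, including ranges beyond $o(|\nu|^{1/2})$, at the price of complicated variables, coefficients and bounds. Convergent Bessel series on bounded ranges are known; see, for example, \cite{ST}. Boyd \cite{Boyd} wrote exact solutions of equations with a simple pole in terms of two Bessel functions and two slowly varying coefficient functions. Dunster \cite{Dunster04} expanded such coefficient functions in series that converge in certain unbounded regions, and applied this to Legendre functions. As he points out in \cite[\S1]{Dunster22}, the coefficients of those series are hard to compute. For the Gegenbauer polynomials with a bounded non-negative parameter, \cite{Dunster22} gives asymptotic expansions with simpler recursions and elementary error bounds.

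Thus the general shape of Theorem \ref{thm1} is that of \cite{Boyd,Dunster04}. What is new, as far as we know, is the closed form of all the coefficients, the sharp domain of convergence in both $z$ and $\nu$, and an explicit error bound for all complex parameters.

We need some notation. Following \cite{Nemes}, let
\begin{equation}\label{gdef}
a_n(\mu)=\frac{(\frac12+\mu)_n(\frac12-\mu)_n}{(-2)^nn!},\qquad
g_n(\xi)=\sum_{\ell=0}^na_\ell(\alpha)a_{n-\ell}(\beta)\Big(\frac{\e^\xi}{\sinh\xi}\Big)^\ell\Big(\frac{\e^\xi}{\cosh\xi}\Big)^{n-\ell}.
\end{equation}
The function $z=\cosh(2\xi)$ maps $\cD=\{\xi:\Re(\xi)>0,\ |\Im(\xi)|<\frac\pi2\}$ conformally onto $\mathbb C\setminus(-\infty,1]$. We write $\cD^*$ for $\cD$ together with the points $\pm\im\zeta$, $0<\zeta<\frac\pi2$, which correspond to the two sides of $(-1,1)$. Powers and Bessel functions take their principal values. We put
\[
S(\xi)=\sinh^{\alpha+1/2}\xi\,\cosh^{\beta+1/2}\xi,\qquad
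\Omega=\frac{2^{\lambda-1}\Gamma(\nu+\alpha+1)\Gamma(\nu+\beta+1)}{\Gamma(\lambda+1)},
\]
\[
G=\frac{2^\lambda\Gamma(\nu+1)\Gamma(\nu+\alpha+\beta+1)}{\pi\Gamma(\lambda)}\,\Omega .
\]
The factor $G$ converts the normalisation of the factorial series in \cite{Nemes} into that of the inverse factorial series.

Define non-negative integers $s_{n,m,k}$ by $s_{n,n,0}=1$ and
\[
\sum_{k=0}^{n-m}s_{n,m,k}\,t^k=t\,(t+m+1)_{n-m-1},\qquad 0\le m<n .
\]
These are $r$-Stirling numbers of the first kind \cite{Broder}. Set
\begin{equation}\label{Tdef}
T_n(\xi,\mu)=\sum_{m=0}^n\sum_{k=0}^{n-m}(-1)^ms_{n,m,k}\,g_m(\xi)\frac{a_k(\mu)}{\xi^k}.
\end{equation}
Our coefficients are
\begin{equation}\label{ABdef}
A_n(\xi)=\frac{T_n(\xi,\alpha+1)+T_n(-\xi,\alpha+1)}2,\qquad B_n(\xi)=\frac{T_n(\xi,\alpha)-T_n(-\xi,\alpha)}2 .
\end{equation}
For instance, $A_0=1$, $B_0=0$, $A_1=-a_1(\alpha)-a_1(\beta)$ and $B_1=a_1(\alpha)(\xi^{-1}-\coth\xi)-a_1(\beta)\tanh\xi$. Finally, let
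\[
\cR=\big\{\xi:|\Im(\xi)|<\tfrac\pi2,\ |1+\e^{\pm2\xi}|\ge1\big\}=\big\{\xi:|\Im(\xi)|\le\tfrac12\arccos\big(-\tfrac12\e^{-2|\Re(\xi)|}\big)\big\}.
\]
This set contains the strip $|\Im(\xi)|\le\frac\pi4$. Its image in the $z$-plane therefore contains the half-plane $\Re(z)\ge0$. The image also contains the interval $[-\frac12,0]$.

\begin{theorem}\label{thm1}
Let $\alpha,\beta,\nu\in\mathbb C$ satisfy $\Re(\lambda)>0$. The functions $A_n$ and $B_n$ are analytic for $|\Im(\xi)|<\frac\pi2$, and the series
\begin{equation}\label{ABseries}
\cA(\xi)=\sum_{n=0}^\infty\frac{A_n(\xi)}{(\lambda+1)_n},\qquad \cB(\xi)=\sum_{n=0}^\infty\frac{B_n(\xi)}{(\lambda+1)_n}
\end{equation}
converge absolutely and uniformly on $\cR$. For $\xi\in\cR\cap\cD$,
\begin{align}
P_\nu^{(\alpha,\beta)}(\cosh(2\xi))&=\frac{\Omega}{S(\xi)}\sqrt{\frac{2\lambda\xi}\pi}\,\big(\cA(\xi)I_\alpha(\lambda\xi)+\cB(\xi)I_{\alpha+1}(\lambda\xi)\big),\label{PBessel}\\
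Q_\nu^{(\alpha,\beta)}(\cosh(2\xi))&=\frac{\Omega}{S(\xi)}\sqrt{\frac{2\lambda\xi}\pi}\,\big(\cA(\xi)K_\alpha(\lambda\xi)-\cB(\xi)K_{\alpha+1}(\lambda\xi)\big).\label{QBessel}
\end{align}
\end{theorem}

\begin{theorem}\label{thm2}
Let $\Re(\lambda)>0$ and $0<\zeta\le\frac\pi3$. Then
\begin{align}
P_\nu^{(\alpha,\beta)}(\cos(2\zeta))&=\frac{\Omega\sqrt{2\lambda\zeta/\pi}}{\sin^{\alpha+1/2}\zeta\,\cos^{\beta+1/2}\zeta}\big(\cA(\im\zeta)J_\alpha(\lambda\zeta)+\im\cB(\im\zeta)J_{\alpha+1}(\lambda\zeta)\big),\label{Pcut}\\
\DQ_\nu^{(\alpha,\beta)}(\cos(2\zeta))&=\frac{-\Omega\sqrt{\pi\lambda\zeta/2}}{\sin^{\alpha+1/2}\zeta\,\cos^{\beta+1/2}\zeta}\big(\cA(\im\zeta)Y_\alpha(\lambda\zeta)+\im\cB(\im\zeta)Y_{\alpha+1}(\lambda\zeta)\big).\label{Qcut}
\end{align}
The formula for $\SzQ_\nu^{(\alpha,\beta)}(\cos(2\zeta))$ is \eqref{Qcut} with each $Y_\mu$ replaced by $\cos(\pi\alpha)Y_\mu+\sin(\pi\alpha)J_\mu$.
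\end{theorem}

The half-plane $\Re(z)\le0$, and with it the point $z=-1$, is covered by interchanging $\alpha$ and $\beta$. Indeed, for $\pm\Im(z)>0$,
\begin{align*}
Q_\nu^{(\alpha,\beta)}(z)&=-\e^{\mp\pi\im(\nu+\alpha+\beta)}Q_\nu^{(\beta,\alpha)}(-z),\\
P_\nu^{(\alpha,\beta)}(z)&=\e^{\pm\pi\im\nu}P_\nu^{(\beta,\alpha)}(-z)-\tfrac2\pi\e^{\mp\pi\im\beta}\sin(\pi\nu)Q_\nu^{(\beta,\alpha)}(-z).
\end{align*}
The two sides of the first relation are the same Frobenius solution of \eqref{JacobiEq} at infinity, and the second relation follows from the first and \eqref{PQrel}.

For comparison, the factorial series for $P_\nu^{(\alpha,\beta)}$ is shown in \cite{Nemes} to converge when $-\frac12<\Re(\e^{\pm2\xi})<\frac12$, which for real $z$ means $-\frac12<z<\frac12$. Our region $\cR$ is given by $\Re(\e^{\pm2\xi})\ge-\frac12$ alone. Section \ref{examples} shows that, for general parameters, neither the half-plane $\Re(\lambda)>0$ nor the subset $\cR$ of the strip $|\Im(\xi)|<\frac\pi2$ can be enlarged.

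The next theorem says that the series \eqref{ABseries} are also asymptotic, and that their inverse factorial companions have the same coefficients. Together with Theorems \ref{thm1} and \ref{thm2}, it gives counterparts of \cite[Theorems 1.1--1.4]{Nemes} that hold at the transition points.

\begin{theorem}\label{thm3}
Let $N\ge1$, $0<\delta<\frac\pi2$ and $\Lambda=1+|\alpha|^2+|\beta|^2$. As $\Lambda/\nu\to0$ with $|\arg\nu|\le\frac\pi2-\delta$,
\begin{align*}
\cA(\xi)&=\sum_{n=0}^{N-1}\frac{A_n(\xi)}{(\lambda+1)_n}+O\Big(\frac{\Lambda^N}{\nu^N}\Big),\\
\cB(\xi)&=\sum_{n=0}^{N-1}\frac{B_n(\xi)}{(\lambda+1)_n}+O\Big(\frac{\Lambda^N}{\nu^N}\tanh\xi\Big),\\
G\cA(\xi)&=\sum_{n=0}^{N-1}(-1)^nA_n(\xi)\frac{\Gamma(\lambda-n)}{\Gamma(\lambda)}+O\Big(\frac{\Lambda^N}{\nu^N}\Big),\\
G\cB(\xi)&=\sum_{n=0}^{N-1}(-1)^{n+1}B_n(\xi)\frac{\Gamma(\lambda-n)}{\Gamma(\lambda)}+O\Big(\frac{\Lambda^N}{\nu^N}\tanh\xi\Big),
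\end{align*}
uniformly for $\xi\in\cR$. The implied constants depend only on $N$ and $\delta$.
\end{theorem}

Our last main result concerns the elementary expansions of \cite{Nemes} themselves. Define $U$ by
\begin{equation}\label{Udef}
Q_\nu^{(\alpha,\beta)}(\cosh(2\xi))=\frac{\Omega}{S(\xi)}\e^{-\lambda\xi}U(\xi).
\end{equation}
By \eqref{JacobiEq}, $U$ continues analytically from $\cD$ to each of the strips $0<\pm\Im(\xi)<\frac\pi2$. For $\xi\in\cD^*$, put $U_-(\xi)=U(\xi)$ and $U_+(\xi)=U(-\xi)$; when $\xi>0$, the latter means the average of the two boundary values. Then
\begin{equation}\label{PU}
\pi P_\nu^{(\alpha,\beta)}(\cosh(2\xi))=\frac{\Omega}{S(\xi)}\big(\e^{\lambda\xi}U_+(\xi)-C\e^{-\lambda\xi}U_-(\xi)\big),
\end{equation}
where $C=\mp\im\e^{\pm\pi\im\alpha}$ for $\pm\Im(\xi)>0$ and $C=\sin(\pi\alpha)$ for $\xi>0$. For $\xi=\pm\im\zeta$ this is \eqref{PQrel}, and the general case follows by analytic continuation and averaging. Define remainders by
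\begin{equation}\label{remdef}
U_\pm(\xi)=\sum_{n=0}^{N-1}\frac{(-1)^ng_n(\pm\xi)}{(\lambda+1)_n}+\widehat R_N^\pm,\qquad
GU_\pm(\xi)=\sum_{n=0}^{N-1}g_n(\mp\xi)\frac{\Gamma(\lambda-n)}{\Gamma(\lambda)}+R_N^\pm .
\end{equation}
Inserted in \eqref{Udef} and \eqref{PU}, these are the expansions of Theorems 1.3 and 1.1 of \cite{Nemes}. Those of Theorems 1.4 and 1.2 of \cite{Nemes} are the combinations \eqref{PQrel} and \eqref{assoc} of the expansions of $U_-(\pm\im\zeta)$.

\begin{theorem}\label{thm4}
Let $N\ge1$, $0<\delta<\frac\pi2$, $\xi\in\cD^*$, $\alpha,\beta\in\mathbb C$, and
\[
\Delta=\frac{1+|\alpha|^2}{|\nu|}\Big|\frac{\e^\xi}{\sinh\xi}\Big|+\frac{1+|\beta|^2}{|\nu|}\Big|\frac{\e^\xi}{\cosh\xi}\Big| .
\]
As $\Delta\to0$, the remainders $R_N^-$ and $\widehat R_N^-$ are $O(\Delta^N)$ for $|\arg\nu|\le\pi-\delta$, and $R_N^+$ and $\widehat R_N^+$ are $O(\Delta^N)$ for $|\arg\nu|\le\frac\pi2-\delta$. The implied constants depend only on $N$ and $\delta$.
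\end{theorem}

The hypotheses of \cite[Theorems 1.1--1.4]{Nemes} amount to $\Delta=O(1/\nu)$, so Theorem \ref{thm4} contains all four theorems. For fixed parameters it needs only $\nu^2(z^2-1)\to\infty$, and for fixed $z$ only $\alpha,\beta=o(|\nu|^{1/2})$. Both thresholds are sharp (Section \ref{examples}).

The proofs rest on two devices.

(i) A truncated factorial series satisfies the differential equation up to a single explicit term. Olver's method of error analysis \cite[Ch.~10]{Olver} can then replace the integral representations of \cite{Hahn,Nemes}, which are the source of the restrictions on $\alpha$ and $\beta$.

(ii) The series \eqref{ABseries} are bilinear in Hahn's series and Hankel's series. We bound both factors in an algebra of absolutely convergent factorial series when $|\Im(\xi)|\ge\frac\pi4$, and pass to the strip $|\Im(\xi)|<\frac\pi4$ by the maximum principle. The idea of controlling coefficient functions at a transition point through elementary expansions on a curve around it is taken from \cite{DGS,Dunster22}, where Cauchy's formula is used.

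Section \ref{bounds} states the error bounds, and Section \ref{mainproofs} deduces Theorems \ref{thm1}--\ref{thm4} from them. The bounds are proved in Sections \ref{proofA} and \ref{proofB}. Section \ref{examples} contains the examples.

\section{Error bounds}\label{bounds}

We begin with the series \eqref{ABseries}. Write
\[
\kappa_\mu=\big|\mu^2-\tfrac14\big|,\qquad \kappa=\kappa_\alpha+\kappa_\beta+\tfrac{4\pi}3\max(\kappa_\alpha,\kappa_{\alpha+1}).
\]

\begin{theorem}\label{thmA}
Let $\alpha,\beta\in\mathbb C$, $\xi\in\cR$ and $\sigma>0$. Then
\begin{equation}\label{normbound}
\sum_{n=0}^\infty\frac{|A_n(\xi)|}{(\sigma+1)_n}\le\e^{\kappa/\sigma},\qquad
\sum_{n=0}^\infty\frac{|B_n(\xi)|}{(\sigma+1)_n}\le\e^{\kappa/\sigma}|\tanh\xi| .
\end{equation}
If $\Re(\lambda)\ge\sigma$, then for every $N\ge0$,
\begin{align}
\bigg|\cA(\xi)-\sum_{n=0}^{N-1}\frac{A_n(\xi)}{(\lambda+1)_n}\bigg|&\le\e^{\kappa/\sigma}\frac{(\sigma+1)_N}{|(\lambda+1)_N|},\label{Abound}\\
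\bigg|\cB(\xi)-\sum_{n=0}^{N-1}\frac{B_n(\xi)}{(\lambda+1)_n}\bigg|&\le\e^{\kappa/\sigma}\frac{(\sigma+1)_N}{|(\lambda+1)_N|}|\tanh\xi|.\label{Bbound}
\end{align}
\end{theorem}

On $\cR$ we have $|\tanh\xi|=|(1+\e^{-2\xi})^{-1}-(1+\e^{2\xi})^{-1}|\le2$. The vanishing of \eqref{Bbound} at $\xi=0$ compensates for the extra singularity that $K_{\alpha+1}$ may have in \eqref{QBessel}. For fixed $\alpha$, $\beta$, $\sigma$ and $N$, the bounds are $O(\lambda^{-N})$ in the whole half-plane $\Re(\lambda)\ge\sigma$. For fixed $\lambda$, they are $O(N^{\sigma-\Re(\lambda)})$ as $N\to\infty$.

We turn to the remainders in \eqref{remdef}. Let $g_n^*(\xi)$ be the sum of the moduli of the $n+1$ terms of $g_n(\xi)$ in \eqref{gdef}.

\begin{theorem}\label{thmB}
Let $\alpha,\beta\in\mathbb C$, $\xi\in\cD^*$, $N\ge1$, $\lambda\ne0$ and $0<\delta\le\frac\pi4$. Put
\[
v_n=8n\big(\tfrac52\big)^n(\csc\delta)^{n+1}g_n^*(\xi).
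\]
Assume that $|\arg\lambda|\le\pi-\delta$ for the lower sign, and that $|\arg\lambda|\le\frac\pi2-\delta$ for the upper sign. Then
\begin{align}
|\widehat R_N^\pm|&\le\frac{v_N}{|(\lambda)_N|}\e^{v_1/|\lambda|},\label{facbound}\\
|R_N^\pm|&\le\frac{v_N}{|(-\lambda)_N|}\e^{v_1/|\lambda|}\big(1+|G|\e^{v_1/|\lambda|}\big),\label{invbound}
\end{align}
the latter whenever $G$ is finite and $(-\lambda)_N\neq0$. If $\Re(\lambda)\ge0$, then also
\begin{equation}\label{horbound}
|\widehat R_N^-|\le\frac{\pi Ng_N^*(-\xi)}{|(\lambda)_N|}\exp\Big(\frac{\pi g_1^*(-\xi)}{|\lambda|}\Big).
\end{equation}
\end{theorem}

With $\xi=\pm\im\zeta$, \eqref{horbound} bounds the error in Hahn's expansion on $(-1,1)$ for all $\alpha$ and $\beta$. The inverse factorial bounds of \cite{Nemes} contain the factor $\Gamma(\Re(\lambda)-N)/|\Gamma(\lambda+1)|$, which grows exponentially along non-real rays. By contrast, \eqref{invbound} has the order $\lambda^{-N}$ throughout the sector. We have not optimised the constants. For real $\nu$, the bounds of \cite{Nemes} will usually be the smaller ones when they apply.

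\section{Proofs of Theorems \ref{thm1}--\ref{thm4}}\label{mainproofs}

We start with three lemmas. Sections \ref{proofA} and \ref{proofB} use nothing from this section beyond these lemmas and the notation and formulae that precede them.

If $w$ solves \eqref{JacobiEq}, then $W=S(\xi)w(\cosh(2\xi))$ solves (cf.\ \cite[Eq.~(4.24.2)]{Szego})
\begin{equation}\label{normal}
W''=(\lambda^2+V)W,\qquad V=\frac{\alpha^2-\frac14}{\sinh^2\xi}-\frac{\beta^2-\frac14}{\cosh^2\xi}.
\end{equation}
Hence $LU=0$, where
\[
Lf=f''-2\lambda f'-Vf .
\]
With $q=\e^{-2\xi}$, formula \eqref{Qdef} gives
\begin{equation}\label{Uhyp}
U(\xi)=(1-q)^{-2\nu-\alpha-3/2}(1+q)^{1/2-\beta}F\Big(\nu+1,\nu+\alpha+1;\lambda+1;\frac{-4q}{(1-q)^2}\Big).
\end{equation}
For fixed $\alpha$ and $\beta$, this is analytic in $|q|<1$ and in $\lambda\neq-1,-2,\ldots$, and $U(+\infty)=1$.

From now on, let
\[
x=\frac1{1-\e^{2\xi}},\qquad y=\frac1{1+\e^{2\xi}},\qquad
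c_\ell(\mu)=(-2)^\ell a_\ell(\mu)=\frac1{\ell!}\prod_{j=0}^{\ell-1}\big(j(j+1)+\tfrac14-\mu^2\big),
\]
\[
h_n(\xi)=(-1)^ng_n(-\xi)=\sum_{\ell+m=n}c_\ell(\alpha)c_m(\beta)x^\ell y^m .
\]
The sums in \eqref{remdef} are $\Sigma_N(\mp\xi)$ and $\widetilde\Sigma_N(\mp\xi)$, where
\[
\Sigma_N(\xi)=\sum_{n=0}^{N-1}\frac{h_n(\xi)}{(\lambda+1)_n},\qquad \widetilde\Sigma_N(\xi)=\sum_{n=0}^{N-1}\frac{h_n(-\xi)}{(1-\lambda)_n}.
\]

\begin{lemma}\label{lemrec}
We have $V=-2h_1'$ and, for $N\ge1$,
\[
L\Sigma_N=\frac{2\lambda}{(\lambda)_N}\frac{\d}{\d\xi}h_N(\xi),\qquad
L\widetilde\Sigma_N=\frac{2\lambda}{(-\lambda)_N}\frac{\d}{\d\xi}h_N(-\xi).
\]
\end{lemma}

\begin{proof}
Direct calculation gives $x'=2x(x-1)$, $y'=2y(y-1)$, $x+y=2xy$ and
\[
-V=4c_1(\alpha)x(x-1)+4c_1(\beta)y(y-1)=2h_1'.
\]
For $M=x^\ell y^m$ with $\ell+m=n$, we obtain $M'=2(\ell(x-1)+m(y-1))M$ and
\[
\frac{M''+2nM'-VM}{4M}=(\ell^2+\ell+c_1(\alpha))x(x-1)+(m^2+m+c_1(\beta))y(y-1)+\ell m(2xy-x-y).
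\]
The last term vanishes. Since $(\ell^2+\ell+c_1)c_\ell=(\ell+1)c_{\ell+1}$, summation yields
\[
h_n''+2nh_n'-Vh_n=4\sum_{\ell+m=n+1}c_\ell(\alpha)c_m(\beta)\big(\ell(x-1)+m(y-1)\big)x^\ell y^m=2h_{n+1}' .
\]
Thus $Lh_n=2h_{n+1}'-2(\lambda+n)h_n'$, and $L\Sigma_N$ telescopes to $2h_N'/(\lambda+1)_{N-1}$. The second formula follows from the first, because $L$ is invariant under $(\lambda,\xi)\mapsto(-\lambda,-\xi)$.
\end{proof}

Every formal power series in $\lambda^{-1}$ can be written in exactly one way as $\sum f_n/(\lambda+1)_n$, and we identify the two forms. Consider the formal series
\[
\widehat U(\xi)=\sum_{n=0}^\infty\frac{h_n(\xi)}{(\lambda+1)_n},\qquad \widehat Z_\mu(\xi)=\sum_{k=0}^\infty\frac{a_k(\mu)}{(\lambda\xi)^k},
\]
and let $\widehat\cA$ and $\widehat\cB$ denote the series \eqref{ABseries} regarded formally.

\begin{lemma}\label{lemformal}
The following formal identities hold:
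\begin{align}
2\widehat\cA(\xi)&=\widehat U(-\xi)\widehat Z_{\alpha+1}(\xi)+\widehat U(\xi)\widehat Z_{\alpha+1}(-\xi),\label{Aformal}\\
2\widehat\cB(\xi)&=\widehat U(-\xi)\widehat Z_\alpha(\xi)-\widehat U(\xi)\widehat Z_\alpha(-\xi),\label{Bformal}\\
\widehat U(\xi)&=\widehat\cA(\xi)\widehat Z_\alpha(\xi)-\widehat\cB(\xi)\widehat Z_{\alpha+1}(\xi).\label{Uformal}
\end{align}
Moreover, all $A_n$ and $B_n$ are analytic for $|\Im(\xi)|<\frac\pi2$.
\end{lemma}

\begin{proof}
The telescoping expansion $1/(\lambda-t)=\sum_{j\ge0}(t+m+1)_j/(\lambda+m+1)_{j+1}$ gives
\[
\frac{\lambda}{\lambda-t}\,\frac1{(\lambda+1)_m}=\frac1{(\lambda+1)_m}+\sum_{n>m}\frac{t(t+m+1)_{n-m-1}}{(\lambda+1)_n}.
\]
Comparing coefficients of $t^k$, we find
\begin{equation}\label{stirling}
\frac1{\lambda^k(\lambda+1)_m}=\sum_{n\ge m+k}\frac{s_{n,m,k}}{(\lambda+1)_n}.
\end{equation}
Hence $\widehat U(-\xi)\widehat Z_\mu(\xi)=\sum T_n(\xi,\mu)/(\lambda+1)_n$, which proves \eqref{Aformal} and \eqref{Bformal}.

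Let $p=\alpha+\frac12$. The series $\e^{-\lambda\xi}\widehat Z_\mu(\xi)$ is Hankel's expansion of $\sqrt{2\lambda\xi/\pi}\,K_\mu(\lambda\xi)$. By the recurrence relations for $K_\mu$ \cite[\S10.29]{DLMF}, the system
\begin{equation}\label{system}
k_0'=\frac p\xi k_0-\lambda k_1,\qquad k_1'=-\lambda k_0-\frac p\xi k_1
\end{equation}
has the formal solution $\e^{-\lambda\xi}(\widehat Z_\alpha(\xi),\widehat Z_{\alpha+1}(\xi))$. By symmetry, $\e^{\lambda\xi}(\widehat Z_\alpha(-\xi),-\widehat Z_{\alpha+1}(-\xi))$ is another. The system has trace zero, so the determinant of the two solutions does not depend on $\xi$. Being a series in $1/(\lambda\xi)$, it reduces to its constant term:
\[
\widehat Z_\alpha(\xi)\widehat Z_{\alpha+1}(-\xi)+\widehat Z_\alpha(-\xi)\widehat Z_{\alpha+1}(\xi)=2 .
\]
With \eqref{Aformal} and \eqref{Bformal}, this gives \eqref{Uformal}.

Since $\widehat\cA$ is even and $\widehat\cB$ is odd, \eqref{Uformal} shows that $\widehat\cA k_0-\widehat\cB k_1=\e^{\mp\lambda\xi}\widehat U(\pm\xi)$ for the two solutions of \eqref{system}. By Lemma \ref{lemrec}, both right-hand sides formally solve \eqref{normal}. Substitute the left-hand side into \eqref{normal} and use \eqref{system}. As the determinant is non-zero, the coefficients of $k_0$ and $k_1$ vanish separately:
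\[
-2\lambda\widehat\cB'=\widehat\cA''+\frac{2p}\xi\widehat\cA'-V_0\widehat\cA,\qquad
-2\lambda\widehat\cA'=\widehat\cB''-2p\Big(\frac{\widehat\cB}\xi\Big)'-V_0\widehat\cB .
\]
Here $V_0=V-(\alpha^2-\frac14)/\xi^2$ is analytic at $0$. Suppose that the coefficients of $\lambda^{-n}$ in $\widehat\cA$ and $\widehat\cB$ are analytic at $0$, as they are for $n=0$. By parity, so are the coefficients of $\lambda^{-n}$ on the two right-hand sides. The coefficients of $\lambda^{-n-1}$ in $\widehat\cA$ and $\widehat\cB$ are then meromorphic functions with derivatives analytic at $0$, so they are analytic at $0$. By induction, the same holds for all $A_n$ and $B_n$, which are finite linear combinations of these coefficients. By \eqref{Tdef}, they have no other singularity in the strip.
\end{proof}

For $\sigma>0$ and a formal series $f=\sum f_n/(\lambda+1)_n$ with complex coefficients, define
\[
\|f\|_\sigma=\sum_{n=0}^\infty\frac{|f_n|}{(\sigma+1)_n}.
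\]
The next lemma is a quantitative form of the classical rule for multiplying factorial series \cite[Ch.~X]{MT}.

\begin{lemma}\label{lemalg}
Let $\|f\|_\sigma$ and $\|g\|_\sigma$ be finite and let $\Re(\lambda)\ge\sigma$. Then
\begin{equation}\label{tail}
\sum_{n\ge N}\Big|\frac{f_n}{(\lambda+1)_n}\Big|\le\frac{(\sigma+1)_N}{|(\lambda+1)_N|}\|f\|_\sigma .
\end{equation}
Moreover, $\|fg\|_\sigma\le\|f\|_\sigma\|g\|_\sigma$, and the sum of the factorial series $fg$ is the product of the sums of $f$ and $g$.
\end{lemma}

\begin{proof}
The ratio $(\sigma+1)_n/|(\lambda+1)_n|$ does not increase with $n$, which gives \eqref{tail}. By Gauss's formula for $F(\ell,m;\lambda+\ell+m+1;1)$,
\[
\frac1{(\lambda+1)_\ell(\lambda+1)_m}=\sum_{j=0}^\infty\frac{(\ell)_j(m)_j}{j!}\,\frac1{(\lambda+1)_{\ell+m+j}},\qquad\Re(\lambda)>0 .
\]
By \eqref{tail}, the right-hand side is also the asymptotic expansion of the left-hand side as $\lambda\to+\infty$, so the identity holds formally too. Its coefficients are non-negative, so its norm is its value at $\lambda=\sigma$. Multiply by $f_\ell g_m$ and sum over $\ell$ and $m$. The resulting triple series is absolutely convergent and is majorised by $\|f\|_\sigma\|g\|_\sigma$. Both claims follow.
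\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
The analyticity of the coefficients is part of Lemma \ref{lemformal}. Fix $0<\sigma<\Re(\lambda)$. Theorem \ref{thmA} gives absolute and uniform convergence, so $\cA$ and $\cB$ are continuous on $\cR$ and analytic in its interior.

Let $\Re(\xi)>0$ and $\Im(\xi)=\frac\pi4$. Then $|x|=|y|<1$, and \eqref{csum} below shows that $g_N^*(-\xi)=O(|x|^N(\sigma+1)_N)$ as $N\to\infty$. By \eqref{horbound}, the factorial series $\widehat U(\xi)$ therefore converges to $U(\xi)$. By Lemma \ref{lemZ} below, $\widehat Z_\mu(\xi)$ has finite norm and sums to $\sqrt{2\lambda\xi/\pi}\,\e^{\lambda\xi}K_\mu(\lambda\xi)$. Lemma \ref{lemalg} now turns the formal identity \eqref{Uformal} into
\[
\e^{-\lambda\xi}U(\xi)=\sqrt{2\lambda\xi/\pi}\,\big(\cA(\xi)K_\alpha(\lambda\xi)-\cB(\xi)K_{\alpha+1}(\lambda\xi)\big).
\]
Our half-line lies in the interior of $\cR\cap\cD$, which is connected. By the identity theorem and continuity, the formula holds on $\cR\cap\cD^*$. This proves \eqref{QBessel}.

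Now take $\xi=\pm\im\zeta$, and use the parity of $\cA$ and $\cB$ together with \cite[\S10.27]{DLMF}
\[
K_\mu(w\e^{\pm\pi\im/2})=\mp\tfrac{\pi\im}2\e^{\mp\pi\im\mu/2}\big(J_\mu(w)\mp\im Y_\mu(w)\big).
\]
If $\mathcal J$ and $\mathcal Y$ denote the last factors in \eqref{Pcut} and \eqref{Qcut}, the result is
\[
\e^{\pm\pi\im\alpha}Q_\pm=\frac{-\Omega\sqrt{\pi\lambda\zeta/2}}{\sin^{\alpha+1/2}\zeta\,\cos^{\beta+1/2}\zeta}(\mathcal Y\pm\im\mathcal J).
\]
Theorem \ref{thm2} follows from \eqref{PQrel} and \eqref{assoc}.

Finally, both sides of \eqref{PBessel} extend to even functions that are continuous on $\cR$ and analytic in its interior. By \eqref{Pcut}, they agree for $\xi=\im\zeta$, and hence they agree everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Both $|\e^\xi/\sinh\xi|$ and $|\e^\xi/\cosh\xi|$ are at least $1$, so $\Lambda\le|\nu|\Delta$. Hence $\nu\to\infty$ and $\lambda=2\nu(1+O(\Delta))$, and Theorem \ref{thmB} applies with $\delta/2$ in place of $\delta$. Since $a_\ell(\mu)=O((1+|\mu|^2)^\ell)$, we have $v_n=O(|\nu\Delta|^n)$. Also, $|(\pm\lambda)_N|\sim|2\nu|^N$.

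It remains to check that $G$ is bounded. It is finite, because the arguments of its gamma functions stay off the non-positive real axis. Letting $\xi\to+\infty$ in \eqref{invbound} with $N=1$ gives $|G-1|\le(1+|G|)\,O(\Lambda/|\nu|)$, so $G\to1$. The theorem now follows from \eqref{facbound} and \eqref{invbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We have $\kappa=O(\Lambda)$, and $\Re(\lambda)\ge\Lambda$ when $\Lambda/|\nu|$ is small. Theorem \ref{thmA} with $\sigma=\Lambda$ gives the first two formulae. It also shows that $A_n$ and $B_n\coth\xi$ are $O(\Lambda^n)$ on $\cR$.

Letting $\xi\to+\infty$ in Theorem \ref{thm4}, we see that $G$ has the expansion $\widehat G=\sum h_n(-\infty)/(1-\lambda)_n$, with $n$th coefficient $O(\Lambda^n)$ and $N$th remainder $O((\Lambda/\nu)^N)$. Since $\Lambda\ge1$, estimates of this form are preserved by multiplication, and by passing between the scales $\lambda^{-n}$ and $1/(1\pm\lambda)_n$. It is therefore enough to prove the formal identities
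\[
\widehat G\widehat\cA=\widehat\cA|_{\lambda\to-\lambda},\qquad \widehat G\widehat\cB=-\widehat\cB|_{\lambda\to-\lambda}.
\]
By Lemma \ref{lemrec}, the series $\widehat G\widehat U(\xi)-\widehat U(-\xi)|_{\lambda\to-\lambda}$ is annihilated by $L$. All its coefficients tend to $0$ as $\xi\to+\infty$. Its first non-zero coefficient would have zero derivative, so the series vanishes. As $\widehat Z_\mu(\xi)|_{\lambda\to-\lambda}=\widehat Z_\mu(-\xi)$, the two identities follow from \eqref{Aformal} and \eqref{Bformal}.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{proofA}

We estimate the factors in \eqref{Aformal} and \eqref{Bformal} separately. Let $b\ge0$ and choose $a\in\mathbb C$ with $a(1-a)=b$. Gauss's formula and the product formula for the gamma function give
\begin{equation}\label{gauss}
F(a,1-a;\sigma+1;1)=\frac{\Gamma(\sigma)\Gamma(\sigma+1)}{\Gamma(\sigma+a)\Gamma(\sigma+1-a)}=\prod_{k=0}^\infty\Big(1+\frac b{(\sigma+k)(\sigma+k+1)}\Big)\le\e^{b/\sigma}.
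\end{equation}
For $b=\kappa_\mu$, we have $|c_\ell(\mu)|\le(a)_\ell(1-a)_\ell/\ell!$. Since $(\sigma+1)_{\ell+m}\ge(\sigma+1)_\ell(\sigma+1)_m$, it follows that
\begin{equation}\label{csum}
\sum_{\ell,m\ge0}\frac{|c_\ell(\alpha)c_m(\beta)|}{(\sigma+1)_{\ell+m}}\le\e^{(\kappa_\alpha+\kappa_\beta)/\sigma}.
\end{equation}
The corresponding estimate for Hankel's series takes more work.

\begin{lemma}\label{lemZ}
Let $\mu\in\mathbb C$, $|\Im(\xi)|\ge\frac\pi4$ and $\sigma>0$. Then
\[
\|\widehat Z_\mu(\xi)\|_\sigma\le\exp\Big(\frac{4\pi\kappa_\mu}{3\sigma}\Big).
\]
If $\Re(\lambda)>0$ and $\Re(\xi)>0$, the factorial series $\widehat Z_\mu(\xi)$ has the sum $\sqrt{2\lambda\xi/\pi}\,\e^{\lambda\xi}K_\mu(\lambda\xi)$.
\end{lemma}

\begin{proof}
Write $\widehat Z_\mu(\xi)=\sum n!\,\phi_n/(\lambda+1)_n$, and let $H(w)=F(\frac12+\mu,\frac12-\mu;1;w)$. The binomial series for $(1-s)^{-t}$ shows that $\sum_ns_{n,0,k}s^n/n!=(-\log(1-s))^k/k!$. Hence, by \eqref{stirling},
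\[
\phi(s):=\sum_{n=0}^\infty\phi_ns^n=H(w),\qquad w=\frac u{2\xi},\quad u=\log(1-s).
\]
For $|s|<1$ we have $|\Im(u)|<\frac\pi2\le|\Im(2\xi)|$, so $w\notin[1,\infty)$. Thus $\phi$ is analytic in the unit disc. We shall bound $\phi'$ on the circle $|s|=r<1$ and apply Hardy's inequality. Put $\rho=-\log(1-r)$, so that $|u|\le\rho$ on this circle.

\emph{A pointwise bound.} By Euler's transformation,
\begin{equation}\label{Hprime}
H'(w)=\frac{c_1(\mu)}{1-w}H_1(w),\qquad H_1(w)=F(\tfrac12+\mu,\tfrac12-\mu;2;w)=\int_0^1H(tw)\id t .
\end{equation}
Therefore $\psi(t)=H(tw)$ satisfies
\[
\psi(t)=1+\int_0^t\frac{c_1(\mu)u}{2\xi-t_1u}\,\frac1{t_1}\int_0^{t_1}\psi(t_2)\id t_2\id t_1,\qquad0\le t<1 .
\]
Since $|2\xi-t_1u|\ge\frac\pi2(1-t_1)$, the first factor of the integrand has modulus at most $b/(1-t_1)$, where $b=2\kappa_\mu\rho/\pi$. If that factor is replaced by $b/(1-t_1)$, then, by \eqref{Hprime}, the solution becomes $F(a,1-a;1;t)$ with $a(1-a)=b$. Comparing successive approximations gives $|\psi(t)|\le F(a,1-a;1;t)$. Integrating over $0<t<1$ and using the product in \eqref{gauss} with $\sigma=1$, we obtain
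\begin{equation}\label{H1bound}
|H_1(w)|\le\prod_{k=1}^\infty\Big(1+\frac b{k^2}\Big)=\sum_{j=0}^\infty\frac{(\pi^2b)^j}{(2j+1)!}=\sum_{j=0}^\infty\frac{(2\pi\kappa_\mu\rho)^j}{(2j+1)!}.
\end{equation}

\emph{An integral over the circle.} As $s$ describes $|s|=r$, $\Re(u)$ runs twice over an interval of length $2\artanh r$, and $\Im(u)$ runs twice over $[-\arcsin r,\arcsin r]$. According as $\pm\Im(\xi)>0$, we have $|\Im(2\xi-u)|\ge\frac\pi2\mp\Im(u)\ge\arccos r$. From $|\d u|\le|\d\Re(u)|+|\d\Im(u)|$, we get
\[
\oint_{|s|=r}\frac{|\d u|}{|2\xi-u|}\le4\arsinh\Big(\frac{\artanh r}{\arccos r}\Big)+2\log\frac{\frac\pi2+\arcsin r}{\frac\pi2-\arcsin r}.
\]
The inequalities $\artanh r\le r/\sqrt{1-r^2}$ and $\arccos r\ge\sqrt{1-r^2}$ give
\[
\frac{\artanh r}{\arccos r}\le\frac r{1-r^2}\le\frac{r(2-r)}{2(1-r)}=\sinh\rho .
\]
Since $\arcsin r\le\frac\pi2r$, the logarithm is at most $\log\frac{1+r}{1-r}\le2\rho$. Hence
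\begin{equation}\label{circle}
\oint_{|s|=r}\frac{|\d u|}{|2\xi-u|}\le8\rho .
\end{equation}

\emph{The norm.} Hardy's inequality \cite[\S3.6]{Duren} states that $\sum|f_n|/(n+1)\le\frac12\int_0^{2\pi}|f(\e^{\im\theta})|\id\theta$ for $f(s)=\sum f_ns^n$ in the Hardy space $H^1$. We apply it to $r\phi'(rs)$. By \eqref{Hprime}, $\phi'(s)\id s=c_1(\mu)H_1(w)\id u/(2\xi-u)$. Thus \eqref{H1bound} and \eqref{circle} yield
\[
\sum_{n=0}^\infty|\phi_n|r^n\le1+4\kappa_\mu\rho\sum_{j=0}^\infty\frac{(2\pi\kappa_\mu\rho)^j}{(2j+1)!}.
\]
Integrate this against $\sigma(1-r)^{\sigma-1}\id r=\sigma\e^{-\sigma\rho}\id\rho$. The integral of $r^n$ is $n!/(\sigma+1)_n$, so
\[
\|\widehat Z_\mu(\xi)\|_\sigma\le1+\frac{4\kappa_\mu}\sigma\sum_{j=0}^\infty\frac{(j+1)!}{(2j+1)!}\Big(\frac{2\pi\kappa_\mu}\sigma\Big)^j .
\]
By induction, $((j+1)!)^2/(2j+1)!\le(\frac23)^j$. Since $4<\frac{4\pi}3$, the right-hand side is majorised term by term by the power series of $\exp(4\pi\kappa_\mu/(3\sigma))$.

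\emph{The sum.} The norm is finite for every $\sigma>0$, so we may integrate term by term:
\[
\sum_{n=0}^\infty\frac{n!\,\phi_n}{(\lambda+1)_n}=\lambda\int_0^1(1-s)^{\lambda-1}\phi(s)\id s=\lambda\int_0^\infty\e^{-\lambda t}H\Big(-\frac t{2\xi}\Big)\id t .
\]
Here $H(-t/(2\xi))$ is the Legendre function $P_{\mu-1/2}(1+t/\xi)$. We have $\int_1^\infty\e^{-vt}P_{\mu-1/2}(t)\id t=\sqrt{2/(\pi v)}K_\mu(v)$ for $\Re(v)>0$ \cite[\S7.141]{GR}. So the last expression has the stated value for $\xi>0$, and by analytic continuation for $\Re(\xi)>0$.
\end{proof}

We can now prove Theorem \ref{thmA}. Suppose first that $\xi\in\cR$ and $|\Im(\xi)|\ge\frac\pi4$. Then $\Re(\e^{\pm2\xi})\le0$, so $|x|\le1$ at both points $\pm\xi$. By the definition of $\cR$, also $|y|\le1$ at both points. Hence $\|\widehat U(\pm\xi)\|_\sigma$ is bounded by the right-hand side of \eqref{csum}. From \eqref{Aformal}, \eqref{Bformal} and Lemmas \ref{lemalg} and \ref{lemZ}, both $\|\widehat\cA(\xi)\|_\sigma$ and $\|\widehat\cB(\xi)\|_\sigma$ are at most $\e^{\kappa/\sigma}$. As $|\tanh\xi|\ge1$ here, \eqref{normbound} holds.

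Now consider the strip $|\Im(\xi)|\le\frac\pi4$. For constants $\epsilon_0,\ldots,\epsilon_M$ of modulus one, the functions
\[
\sum_{n=0}^M\frac{\epsilon_nA_n(\xi)}{(\sigma+1)_n},\qquad\coth\xi\sum_{n=0}^M\frac{\epsilon_nB_n(\xi)}{(\sigma+1)_n}
\]
are analytic in the strip, by Lemma \ref{lemformal} and because $B_n$ is odd. They are bounded there, since by \eqref{Tdef} they have finite limits as $\Re(\xi)\to\pm\infty$. On the boundary lines their moduli are at most $\e^{\kappa/\sigma}$. By the Phragm\'en--Lindel\"of principle, the same bound holds inside. At a given point, choose the $\epsilon_n$ so that all terms have the same argument, and let $M\to\infty$. This proves \eqref{normbound} on all of $\cR$. The bounds \eqref{Abound} and \eqref{Bbound} follow from \eqref{tail}.\qed

\section{Proof of Theorem \ref{thmB}}\label{proofB}

Call a path from $\tau_0$ to infinity \emph{admissible} if it avoids $\frac{\pi\im}2\mathbb Z$ and consists of finitely many straight pieces whose directions $\e^{\im\theta}$ satisfy
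\[
|\theta|\le\tfrac\pi2-\delta,\qquad\Re(\lambda\e^{\im\theta})\ge0 .
\]
Let $\cV(f)=\int|f'(\tau)\id\tau|$ denote the variation of $f$ along the path. The first lemma is an estimate of Olver's type.

\begin{lemma}\label{lemvolt}
Let $E$ and $f$ be analytic along an admissible path, and let them be given by convergent power series in $\e^{-2\tau}$ for large $\Re(\tau)$. If $LE=2\lambda f'$, then
\[
|E(\tau_0)|\le\big(|E(+\infty)|+2\cV(f)\big)\exp\big(2\cV(h_1)/|\lambda|\big).
\]
\end{lemma}

\begin{proof}
We have $E''-2\lambda E'=VE+2\lambda f'$. Integration by parts gives, for every point $\tau_1$ of the path,
\[
E(\tau_1)=E(+\infty)+\int_{\tau_1}^\infty\frac{1-\e^{2\lambda(\tau_1-\tau)}}{2\lambda}\big(V(\tau)E(\tau)+2\lambda f'(\tau)\big)\id\tau .
\]
The kernel has modulus at most $1/|\lambda|$, and $V=-2h_1'$. The claim follows from Gronwall's inequality.
\end{proof}

Fix $\xi\in\cD^*$. We use three paths. In (a) and (b), $|\theta|\le\frac\pi2-\delta$.
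\begin{itemize}
\item[(a)] The ray $\xi+t\e^{\im\theta}$, $t\ge0$.
\item[(b)] The line $\frac{\pi\im}4+t\e^{\im\theta}$, $t\in\mathbb R$.
\item[(c)] Choose one of the strips $0\le\pm\Im(\tau)<\frac\pi2$ that contains $-\xi$. Go from $-\xi$ in the direction $\e^{\im\delta}$ or $\e^{-\im\delta}$ to the middle line of that strip, and follow this line to the right.
\end{itemize}

\begin{lemma}\label{lempaths}
These paths avoid $\frac{\pi\im}2\mathbb Z$. Along each of them, the variations of $h_n(\tau)$ and $h_n(-\tau)$ are at most $\frac12v_n$.
\end{lemma}

\begin{proof}
Let $d_1(\tau)=|1-\e^{-2\tau}|$ and $d_2(\tau)=|1+\e^{-2\tau}|$ for $\Re(\tau)\ge0$, and extend both as even functions. Put $r=\e^{-2|\Re(\tau)|}$. Each $d_j$ is Lipschitz with constant $2$, and
\[
\max\big(1-r,|\sin(2\Im(\tau))|\big)\le d_j(\tau)\le2 .
\]
We claim that, on each path,
\begin{equation}\label{clear}
d_j(\tau)\ge D_j:=\tfrac25d_j(\xi)\sin\delta,\qquad j=1,2.
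\end{equation}
We use $1\le(\csc\delta)/\sqrt2$ to simplify the constants.

On (a), integration along the ray gives $|\e^{-2\tau}-\e^{-2\xi}|\le(1-r)\csc\delta$. Hence $d_j(\xi)\le(1+\csc\delta)d_j(\tau)$.

On (b), apply the same argument to the rays from $\pm\frac{\pi\im}4$, where $d_j=\sqrt2$, and use evenness. This gives
\[
d_j(\xi)\le2\le\sqrt2(1+\csc\delta)d_j(\tau)\le(1+\sqrt2)d_j(\tau)\csc\delta .
\]

On the sloping part of (c), at arc length $t$, the distance from $\Im(\tau)$ to $\frac\pi2\mathbb Z$ is at least $t\sin\delta$. So $d_j(\tau)\ge\frac4\pi t\sin\delta$, and
\[
d_j(\xi)\le d_j(\tau)+2t\le\big(1+\tfrac\pi2\csc\delta\big)d_j(\tau).
\]
On the horizontal part, $d_j(\tau)\ge1\ge\frac12d_j(\xi)$. In every case the factor is at most $\frac52\csc\delta$, which proves \eqref{clear}.

At both points $\pm\tau$ we have $|x|\le1/d_1(\tau)$ and $|x'|=2r/d_1(\tau)^2$. Along the path, $2r|\d\tau|\le|\d r|\csc\delta$, and $r$ takes each value at most twice. Therefore
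\[
|x|\le\frac1{D_1},\qquad\cV(x)\le2\csc\delta\int_0^1\frac{\d r}{\max(D_1,1-r)^2}\le\frac{4\csc\delta}{D_1}.
\]
The same holds for $y$ with $D_2$. By the product rule, $\cV(x^\ell y^m)\le4(\ell+m)D_1^{-\ell}D_2^{-m}\csc\delta$. The lemma follows, since
\[
g_n^*(\xi)=\sum_{\ell+m=n}|c_\ell(\alpha)c_m(\beta)|\,d_1(\xi)^{-\ell}d_2(\xi)^{-m}.\qedhere
\]
\end{proof}

For the inverse factorial series, we must identify $G$ as a connection coefficient.

\begin{lemma}\label{lemG}
Let $\lambda\notin\mathbb Z$ and $\Re(\lambda\e^{\im\theta})>0$. If $U$ is continued along the line {\rm(b)}, then $U\to1/G$ as $t\to-\infty$.
\end{lemma}

\begin{proof}
Fix $\alpha$ and $\beta$, and write $U(\lambda,\tau)$ for the function \eqref{Uhyp}. Equation \eqref{normal} is even in $\lambda$ and in $\tau$. The continuation of $U$ to $\Re(\tau)<0$ through the point $\frac{\pi\im}4$ therefore has the form
\[
\gamma_1(\lambda)U(-\lambda,-\tau)+\gamma_2(\lambda)\e^{2\lambda\tau}U(\lambda,-\tau).
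\]
The coefficients are quotients of Wronskians, and so are analytic in $\mathbb C\setminus\mathbb Z$. The limit in question is $\gamma_1(\lambda)$.

To compute it, let $\lambda$ be large and positive, and let $\Re(\xi)\to+\infty$ with $\Im(\xi)=-\frac\pi4$. By \eqref{Pdef} and \cite[Eq.~(15.8.2)]{DLMF},
\[
P_\nu^{(\alpha,\beta)}(z)\sim\frac{\Gamma(\lambda)}{\Gamma(\nu+1)\Gamma(\nu+\alpha+\beta+1)}\Big(\frac z2\Big)^\nu .
\]
Also, $S(\xi)(z/2)^\nu\sim2^{-\lambda}\e^{\lambda\xi}$. Hence \eqref{PU} gives $U(-\xi)\to1/G$. Thus $\gamma_1=1/G$ for these $\lambda$, and by analytic continuation on all of $\mathbb C\setminus\mathbb Z$.
\end{proof}

We now prove \eqref{facbound} and \eqref{invbound}. By continuity, we may assume that $\lambda\notin\mathbb Z$ and that $\lambda$ lies in the interior of its sector. Choose $|\theta|\le\frac\pi2-\delta$ with $\Re(\lambda\e^{\im\theta})>0$. For the lower sign, take $\tau_0=\xi$ and the path (a). For the upper sign, take $\tau_0=-\xi$ and the path (c). In either case the path is admissible. When $\xi>0$ there are two paths (c), one for each boundary value of $U$, and we average the two estimates.

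Lemmas \ref{lemrec}, \ref{lemvolt} and \ref{lempaths}, applied to $E=U-\Sigma_N$ and $f=-h_N/(\lambda)_N$, give \eqref{facbound}. Applied to $E=U$ and $f=0$, they give $|U(\tau_0)|\le\e^{v_1/|\lambda|}$.

Next take $E=\widetilde\Sigma_N-\widetilde\Sigma_N(+\infty)U$ and $f(\tau)=h_N(-\tau)/(-\lambda)_N$. Since $E(+\infty)=0$, the same lemmas give
\[
|E|\le\eta:=\frac{v_N}{|(-\lambda)_N|}\e^{v_1/|\lambda|}
\]
at $\tau_0$, and also at every point of the line (b). At the left end of that line, $\widetilde\Sigma_N\to1$. Hence $|1-\widetilde\Sigma_N(+\infty)/G|\le\eta$ by Lemma \ref{lemG}. The bound \eqref{invbound} now follows from
\[
GU(\tau_0)-\widetilde\Sigma_N(\tau_0)=G\Big(1-\frac{\widetilde\Sigma_N(+\infty)}G\Big)U(\tau_0)-E(\tau_0).
\]

Finally, let $\Re(\lambda)\ge0$. The horizontal ray from $\xi$ is then admissible. Along it, $\e^{2\tau}$ moves radially outwards from a point of modulus at least $1$. With $s=|\e^{2\tau}|-|\e^{2\xi}|$, we therefore have $|1\mp\e^{2\tau}|^2\ge|1\mp\e^{2\xi}|^2+s^2$. It follows that $|x(\tau)|\le|x(\xi)|$ and
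\[
\cV(x)\le\int_0^\infty\frac{\d s}{|1-\e^{2\xi}|^2+s^2}=\frac\pi2|x(\xi)|,
\]
and similarly for $y$. Hence $\cV(h_n)\le\frac\pi2ng_n^*(-\xi)$, and Lemma \ref{lemvolt} with $E=U-\Sigma_N$ gives \eqref{horbound}.\qed

\section{Examples}\label{examples}

The first three examples justify the sharpness claims made in the introduction. The fourth is numerical.

\emph{The half-plane of convergence.} Let $\alpha=\frac12$ and $\beta=\frac32$. Then $g_1=1+\tanh\xi$ and $g_n=0$ for $n\ge2$. Formula \eqref{ABdef} gives
\[
A_n(\xi)=-(n-1)!\,\frac{\tanh\xi}\xi,\qquad n\ge2 .
\]
The series $\sum(n-1)!/(\lambda+1)_n$ diverges, or is undefined, for $\Re(\lambda)\le0$. So the condition $\Re(\lambda)>0$ in Theorem \ref{thm1} is needed at every point of $\cR$.

\emph{The region of convergence.} Let $\alpha=-\frac12$ and $\beta=0$. Then
\[
A_n(\xi)\pm B_n(\xi)=\frac{c_n(0)}{(1+\e^{\mp2\xi})^n},\qquad c_n(0)\sim\frac{(n-1)!}\pi .
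\]
At any point of the strip $|\Im(\xi)|<\frac\pi2$ outside $\cR$, at least one of the series \eqref{ABseries} therefore diverges, whatever the value of $\lambda$.

\emph{The condition $\Delta\to0$.} Let $\lambda\to+\infty$ and fix $t>0$. If $\alpha$ and $\beta$ are fixed and $\xi=t/\lambda$, Theorems \ref{thm1} and \ref{thm3} give
\[
U(\xi)\to\sqrt{2t/\pi}\,\e^tK_\alpha(t).
\]
For $\alpha=\frac32$, for example, the limit is $1+1/t$. If instead $\xi$ is fixed, $\beta=\frac12$ and $\alpha^2=t\lambda$, then $h_n(\xi)/(\lambda+1)_n\to(-tx)^n/n!$. Letting first $\lambda$ and then $N$ tend to infinity in \eqref{horbound}, we find $U(\xi)\to\e^{-tx}$. In both cases $\Delta$ has a positive limit, which can be made arbitrarily small by the choice of $t$, and yet $\widehat R_1^-=U-1$ does not tend to zero.

\emph{A numerical example at the transition point.} Let $\alpha=\beta=0$ and $\xi=0$. Formula \eqref{ABdef} gives $A_1(0)=\frac14$ and $A_2(0)=\frac9{32}$. Since $P_\nu^{(0,0)}(1)=1$, \eqref{PBessel} becomes
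\[
\sqrt{\frac2\lambda}\,\frac{\Gamma(\frac\lambda2+1)}{\Gamma(\frac\lambda2+\frac12)}=1+\frac1{4(\lambda+1)}+\frac9{32(\lambda+1)(\lambda+2)}+\cdots,\qquad\Re(\lambda)>0 .
\]
This agrees with the expansion $1+\frac1{4\lambda}+\frac1{32\lambda^2}+\cdots$ obtained from Stirling's series. For $\nu=50$, the error after the three terms shown is about $5.2\times10^{-7}$. The bound \eqref{Abound} with $\sigma=2$ and $N=3$ gives $3.4\times10^{-4}$. Using it with $N=6$ and adding the moduli of the three intervening terms gives $6.2\times10^{-7}$. The constant in \eqref{Abound} is thus generous here, but a few extra terms make the bound realistic.

\begin{thebibliography}{99}

\bibitem{Area} I. Area, The ultraspherical background of the Jacobi phase expansion, in closed form, arXiv:2609.29531.

\bibitem{Boyd} W. G. C. Boyd, Asymptotic expansions for the coefficient functions associated with linear second-order differential equations: the simple pole case, in \emph{Asymptotic and Computational Analysis}, Marcel Dekker, New York, 1990.

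\bibitem{Broder} A. Z. Broder, The $r$-Stirling numbers, \emph{Discrete Math.} \textbf{49} (1984), 241--259.

\bibitem{Dunster99} T. M. Dunster, Asymptotic approximations for the Jacobi and ultraspherical polynomials, and related functions, \emph{Methods Appl. Anal.} \textbf{6} (1999).

\bibitem{Dunster04} T. M. Dunster, Convergent expansions for solutions of linear ordinary differential equations having a simple pole, with an application to associated Legendre functions, \emph{Stud. Appl. Math.} \textbf{113} (2004), 245--270.

\bibitem{Dunster22} T. M. Dunster, Uniform asymptotic expansions for Gegenbauer polynomials and related functions via differential equations having a simple pole, arXiv:2209.10716.

\bibitem{DGS} T. M. Dunster, A. Gil and J. Segura, Computation of asymptotic expansions of turning point problems via Cauchy's integral formula: Bessel functions, \emph{Constr. Approx.} \textbf{46} (2017), 645--675.

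\bibitem{Durand} L. Durand, Product formulas and Nicholson-type integrals for Jacobi functions. I, \emph{SIAM J. Math. Anal.} \textbf{9} (1978), 76--86.

\bibitem{Duren} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, New York, 1970.

\bibitem{Elliott} D. Elliott, Uniform asymptotic expansions of the Jacobi polynomials and an associated function, \emph{Math. Comp.} \textbf{25} (1971), 309--315.

\bibitem{FW} C. L. Frenzen and R. Wong, A uniform asymptotic expansion of the Jacobi polynomials with error bounds, \emph{Canad. J. Math.} \textbf{37} (1985), 979--1007.

\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed., Academic Press, 2007.

\bibitem{Hahn} E. Hahn, Asymptotik bei Jacobi-Polynomen und Jacobi-Funktionen, \emph{Math. Z.} \textbf{171} (1980), 201--226.

\bibitem{HLWW} X.-M. Huang, Y. Lin, X.-S. Wang and R. Wong, Error bounds for the asymptotic expansions of the Jacobi polynomials, arXiv:2508.04520.

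\bibitem{MT} L. M. Milne-Thomson, \emph{The Calculus of Finite Differences}, Macmillan, London, 1951.

\bibitem{Nemes} G. Nemes, Large-degree asymptotic expansions for the Jacobi and related functions, arXiv:2411.10942.

\bibitem{NOD} G. Nemes and A. B. Olde Daalhuis, Large-parameter asymptotic expansions for the Legendre and allied functions, \emph{SIAM J. Math. Anal.} \textbf{52} (2020), 437--470.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov/}.

\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, New York, 1974.

\bibitem{ST} R. J. Stanton and P. A. Tomas, Expansions for spherical functions on noncompact symmetric spaces, \emph{Acta Math.} \textbf{140} (1978), 251--276.

\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, Providence, RI, 1975.

\bibitem{WZ} R. Wong and Y.-Q. Zhao, Uniform asymptotic expansion of the Jacobi polynomials in a complex domain, \emph{Proc. R. Soc. Lond. Ser. A} \textbf{460} (2004), 2569--2586.

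\end{thebibliography}

\end{document}
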